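\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[]{Balanced metrics on $\del\delbar$-manifolds built from complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popovici conjectured that every compact $\del\delbar$-manifold is balanced. We study iterated smooth fibrations by complex tori over a compact K\"ahler manifold, with no assumption of homogeneity, isotriviality or polarizability, and show: (1) The conjecture holds for every manifold bimeromorphic to the quotient of such a tower by a finite group of symmetries. (2) On the tower itself the strong form holds: every Gauduchon class contains a balanced metric. (3) A pluriclosed manifold of either kind is K\"ahler if and only if $h_A^{0,1}=h_{BC}^{0,1}$. The $\del\delbar$-property is needed only in bidegree $(1,1)$. The main ingredient is a rigidity theorem for positive pluriharmonic currents.
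\end{abstract}

\maketitle

\section{Introduction}
On a compact complex manifold $X$ of dimension $n$, the identity induces maps from Bott--Chern to Aeppli cohomology,
\[
H_{BC}^{p,q}(X)=\frac{\ker\del\cap\ker\delbar}{\operatorname{im}\del\delbar}\longrightarrow\frac{\ker\del\delbar}{\operatorname{im}\del+\operatorname{im}\delbar}=H_A^{p,q}(X),
\]
and $X$ is a $\del\delbar$-manifold if all of them are injective. This is a cohomological substitute for a K\"ahler metric. There are also metric substitutes: a Hermitian metric $\omega$ is balanced if $d\omega^{n-1}=0$, Gauduchon if $\del\delbar\omega^{n-1}=0$, and pluriclosed if $\del\delbar\omega=0$. Popovici \cite{Pop15} conjectured that every $\del\delbar$-manifold is balanced and, more strongly, that for every Gauduchon metric $\gamma$ on it the Aeppli class of $\gamma^{n-1}$ contains the $(n-1)$-st power of a balanced metric.

Balanced metrics are known to exist in Fujiki's class $\mathcal C$ \cite{AB96}, on small deformations of balanced $\del\delbar$-manifolds \cite{Wu06} and on small smoothings in conifold transitions \cite{FLY12}. For the strong form, see \cite{CRS}. A rich source of further $\del\delbar$-manifolds is the Kummer-type method of \cite{ASTT, KS, CST}. One divides an iterated torus fibration by a finite group and resolves the singularities. Taking invariants can remove every failure of the $\del\delbar$-property, while the currents obstructing balanced metrics survive. This makes the method a natural place to look for a counterexample. We show that it cannot produce one.

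A \emph{torus tower} is a sequence of compact complex manifolds
\[
Y=Y_m\longrightarrow Y_{m-1}\longrightarrow\dots\longrightarrow Y_0
\]
in which $Y_0$ is K\"ahler and each map is a holomorphic submersion whose fibres are complex tori. A group acts on the tower if it acts holomorphically on all $Y_j$ and the maps are equivariant. For a finite group $G$ acting on $X$, consider the condition
\begin{equation}\tag{H}
H_{BC}^{1,1}(X)^G\longrightarrow H_A^{1,1}(X)^G\quad\text{is injective.}
\end{equation}
If no action is specified, $G$ is trivial.

\begin{thmintro}\label{thm: balanced}
Let $Y$ be a torus tower and $X\to Y$ a proper holomorphic submersion with connected K\"ahler fibres, for instance the identity. Let a finite group $G$ act compatibly on $X$ and on the tower, and let $M$ be a compact complex manifold bimeromorphic to $X/G$. If $M$ is a $\del\delbar$-manifold, or merely satisfies \textup{(H)}, then $M$ is balanced.
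\end{thmintro}

Torus towers include iterated principal torus bundles over K\"ahler manifolds, the Nakamura manifolds, and twistor families of tori. In particular, all four constructions of Kasuya and Stelzig \cite{KS} give manifolds bimeromorphic to some $X/G$. In general the moduli of the tori vary, there is no polarization, and the monodromy is arbitrary, so the problem does not reduce to a Lie algebra. Theorem \ref{thm: balanced} is deduced from the following result, which contains the strong form of the conjecture for towers.

\begin{thmintro}\label{thm: currents}
Let $Y$ be an $n$-dimensional torus tower with an action of a finite group $G$, satisfying \textup{(H)}. Then:
\begin{enumerate}
\item Every nonzero $G$-invariant positive $\del\delbar$-closed $(1,1)$-current on $Y$ is Aeppli cohomologous to a nonzero closed positive current.
\item For every $G$-invariant Gauduchon metric $\gamma$ there is a balanced metric $\omega$ with $[\omega^{n-1}]_A=[\gamma^{n-1}]_A$.
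\end{enumerate}
\end{thmintro}

For $m=0$ this follows from Tosatti's recent proof of the duality between the pseudoeffective and movable cones \cite{Tos26}, which we use.

The idea of the proof is to move the current down the tower one floor at a time. After averaging, its vertical part is a semipositive form on the fibres. The logarithm of its volume, taken transversally to its kernel, is plurisuperharmonic, and (H) forces the form to be flat. Thus the current itself polarizes a quotient of the family of tori. The curvature of this quotient satisfies a quadratic equation, which confines its values along the next fibres to an acute cone. The centre of a nonzero such cone would violate (H). So the curvature is trivial along these fibres, and two floors merge into one. Since the kernels that occur can be irrational, we work with torus fibrations whose lattice has been forgotten.

Two of the computations have well-known ancestors. That twistor-like variation of the fibres obstructs pluriclosed metrics appears in \cite{Ver14, WYZ}. For metrics on principal bundles, the quadratic equation is the pluriclosed condition of \cite{GGP08}.

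In the opposite direction, one may ask what a special metric says about cohomology. Pluriclosed nilmanifolds can have arbitrarily long Fr\"olicher differentials \cite{KS}. In our class, however, the failure of a pluriclosed manifold to be K\"ahler is always visible in degree one:

\begin{thmintro}\label{thm: SKT}
Let $X$ and $G$ be as in Theorem \ref{thm: balanced} and let $M$ be a compact pluriclosed manifold bimeromorphic to $X/G$. Then $M$ is K\"ahler if and only if $h_A^{0,1}(M)=h_{BC}^{0,1}(M)$.
\end{thmintro}

Ren and Tang \cite{RT} proved this criterion for all pluriclosed threefolds. Here the dimension is arbitrary. The proof combines Theorem \ref{thm: balanced} with the solution of the Fino--Vezzoni conjecture by Chen and Zheng \cite{CZ}.

We do not settle Popovici's conjecture for arbitrary $\del\delbar$-manifolds. Our method allows singular fibres only through the final quotient and modification, and fibres other than tori only at the top of the tower.

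\section{Preliminaries}

\subsection{Cohomology and positive currents}
Manifolds are connected and double complexes are bounded. For elements of bidegree $(1,1)$ in a double complex $A$, we write $T\equiv T'$ if $T-T'\in\del A^{0,1}+\delbar A^{1,0}$. A bigraded quasi-isomorphism is a map inducing isomorphisms in $\del$- and $\delbar$-cohomology. It then induces isomorphisms in Bott--Chern and Aeppli cohomology \cite{Ste21}.

Condition (H) makes sense for any double complex with a $G$-action. It passes to $G$-stable direct summands, and to $G$-stable subcomplexes containing all of $A^{0,0}$. It implies:
\begin{equation}\label{eqn: H}
S\in (A^{1,0})^G,\quad\del\delbar S=0\quad\Longrightarrow\quad\delbar S\in\del\delbar A^{0,0}.
\end{equation}

We call a $\del\delbar$-closed current of bidegree $(1,1)$ \emph{pluriharmonic}. By \cite{Mic82}, a compact manifold is balanced if and only if it has no nonzero positive current $T\equiv0$, and every strictly positive $(n-1,n-1)$-form is the $(n-1)$-st power of a Hermitian metric. By \cite{AB95, AB96}, being balanced is a bimeromorphic invariant. Moreover, if $\mu$ is a modification and $T$ is positive and pluriharmonic, then $\mu^*[T]_A$ contains a positive current.

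\begin{lem}\label{lem: Kahler}
Theorem \ref{thm: currents}(1) holds on a compact K\"ahler manifold.
\end{lem}
\begin{proof}
By the $\del\delbar$-lemma, the given current $T$ is Aeppli cohomologous to a closed real form $\alpha$. For a modification $\mu$ and K\"ahler forms $\omega_j$ on its source, $\mu^*[\alpha]_A$ contains a positive current, so $\int\mu^*\alpha\wedge\omega_1\wedge\dots\wedge\omega_{n-1}\geq0$. Thus $\alpha$ is nonnegative on the movable cone. By \cite{Tos26}, the dual of that cone is the pseudoeffective cone, so $[\alpha]$ contains a closed positive current. It has the same mass as $T$ with respect to a K\"ahler metric.
\end{proof}

\subsection{Variations and extensions}
\begin{defi}
A \emph{variation} $(\Lambda,V)$ on a complex manifold $B$ consists of a local system $\Lambda$ of real vector spaces, a holomorphic vector bundle $V$, and a map $\Lambda\to\Oh(V)$ which induces an $\R$-linear isomorphism $\Lambda_b\to V_b$ at every point. An \emph{extension} $E$ of $B$ is a variation together with a torsor under the sheaf $\Oh(V)/\Lambda$.
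\end{defi}

A proper holomorphic submersion $\pi:B\to B'$ with torus fibres is, locally over $B'$, of the form $V'/\Lambda'_\Z$. Here $V'$ is dual to $\pi_*\Omega^1_{B/B'}$ and $\Lambda'_\Z$ is the first homology of the fibres. So it defines a variation $(\Lambda',V')$ on $B'$.

Given a variation, the flat bundle $\Lambda_\C$ splits smoothly as $V\oplus\bar V$, where $\bar V$ is the kernel of the holomorphic map $\Lambda\otimes\Oh\to\Oh(V)$. Its flat connection is therefore
\[
\nabla=D+\theta+\bar\theta,\qquad\theta:\bar V\to A^{1,0}(V),\quad\bar\theta:V\to A^{0,1}(\bar V),
\]
where $D=D'+D''$ preserves the splitting. Put $W=\Lambda_\C^*=V^*\oplus\bar V^*$.

Over a ball $U\subseteq B$, the group $\Lambda(U)$ acts holomorphically by translations on the total space of $V|_U$. The invariant forms are $A(U;\bigwedge W)$, with $d=\nabla$. Graphs of flat sections are complex submanifolds. Hence a $(p,q)$-form on $U$ with values in $\bigwedge^aV^*\otimes\bigwedge^b\bar V^*$ has type $(p+a,q+b)$, and
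\[
\del=D'+\bar\theta,\qquad\delbar=D''+\theta.
\]
We call $a+b$ the \emph{vertical degree}. Invariant currents have the same description with distribution coefficients.

Translation by a holomorphic section $f$ of $V$ acts on invariant forms by $\xi\mapsto\xi+\langle\xi,\nabla f\rangle$ for $\xi\in W$, and this action is trivial if $f$ is flat. So for an extension $E$, the invariant forms and currents glue to double complexes $A_E\subseteq\cD_E$. They carry a real structure, a notion of positivity, and an increasing filtration by vertical degree. The lowest step of $A_E$ is the complex $A_B$ of forms on $B$, and $A_E^{0,0}=A_B^{0,0}$. Every $T\in\cD_E^{1,1}$ has a well-defined \emph{vertical part} $s$, a distribution section of $V^*\otimes\bar V^*$. It depends only on the class of $T$ modulo $\equiv$.

\begin{lem}\label{lem: smooth}
The inclusion $A_E\subseteq\cD_E$ is a bigraded quasi-isomorphism.
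\end{lem}
\begin{proof}
Filter the $\delbar$-complexes by vertical degree and then by holomorphic degree on $B$. The graded pieces have differential $D''$. They are the Dolbeault complexes of the holomorphic bundles $\Omega_B^p\otimes\bigwedge^aV^*\otimes\bigwedge^b\bar V^*$, for which forms and currents give the same cohomology. Conjugation gives the statement for $\del$.
\end{proof}

\section{Proof of Theorem \ref{thm: currents}}
In this section, $B$ is compact, $E$ is a $G$-equivariant extension of $B$ such that $A_E$ satisfies (H), and $T\in\cD_E^{1,1}$ is $G$-invariant, positive and pluriharmonic, with vertical part $s$. We will prove:

\begin{prop}\label{prop: main}
If $B$ is a torus tower on which $G$ acts and $T\neq0$, then $T\equiv T'$ for a nonzero closed positive $T'\in\cD_E^{1,1}$.
\end{prop}

The case $V=0$ is Theorem \ref{thm: currents}(1).

\subsection{The vertical part}
We regard sections of $V^*\otimes\bar V^*$ as invariant $(1,1)$-forms on the total space of $V$.

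\begin{lem}\label{lem: volume}
Let $(\Lambda,V)$ be a variation of rank $k\geq 1$ on a disc with coordinate $\tau$. Let $\sigma$ be a smooth positive definite real section of $V^*\otimes\bar V^*$ with $\del\delbar\sigma=0$. Write $\sigma^k=v\,dx$, where $dx$ is a flat positive volume element. Then $v^{1/k}$ is superharmonic and
\[
(\log v)_{\tau\bar\tau}=-|\nabla_\tau\sigma|_\sigma^2.
\]
\end{lem}
\begin{proof}
Write $\nabla_\tau\sigma=a+\bar b$, with $a$ of vertical type $(1,1)$ and $b$ of vertical type $(2,0)$. Then $\del\sigma=d\tau\wedge a+d\bar\tau\wedge b$, so
\[
\del\delbar(\sigma^k)=k(k-1)\,\del\sigma\wedge\delbar\sigma\wedge\sigma^{k-2}=k(k-1)\,d\tau\wedge d\bar\tau\wedge(a\wedge\bar a-b\wedge\bar b)\wedge\sigma^{k-2}.
\]
Evaluating in a $\sigma$-unitary frame gives $v_{\tau\bar\tau}/v=|\tr a|^2-|a|^2-|b|^2$, which also holds for $k=1$. Since $v_\tau/v=\tr a$, the formula follows. Superharmonicity of $v^{1/k}$ follows from $|\tr a|^2\leq k|a|^2$.
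\end{proof}

\begin{prop}\label{prop: flat}
The vertical part $s$ is smooth and $\nabla s=0$.
\end{prop}
\begin{proof}
In a local trivialization of $E$, the operators $\del$ and $\delbar$ preserve the vertical degree, so $\del\delbar s=0$. The component of this equation of vertical type $(1,1)$ is $D'D''s+\bar\theta\theta s=0$. Its trace with respect to a Euclidean metric is an elliptic system with real-analytic coefficients. Hence $s$ is real-analytic. Let $k$ be the rank of $V$ and $r$ the maximal rank of $s$. We may assume $r>0$.

Near any point there is a positive definite $s_0$ with $\del\delbar s_0=0$: take the $(1,1)$-part of a flat real section of $\bigwedge^2W$ which is a positive $(1,1)$-form at that point. Lemma \ref{lem: volume} applies to $s_\varepsilon=s+\varepsilon s_0$ along every small holomorphic disc.

Near a point where $s$ has rank $r$, the volume of $s_\varepsilon$ is $\varepsilon^{k-r}u_\varepsilon$, where $u_\varepsilon$ is polynomial in $\varepsilon$ and $u_0>0$. By the lemma, $|\nabla s_\varepsilon|_{s_\varepsilon}$ stays bounded as $\varepsilon\to0$. A vector $\nu\in\ker s$ has $s_\varepsilon$-length $O(\sqrt\varepsilon)$, so $\iota_\nu\nabla s=0$. Differentiating $\iota_\nu s=0$ for a local section $\nu$ of $\ker s$, we see that $\ker s$ is a flat subbundle near this point.

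On the universal cover of $B$, this flat subbundle is a constant subspace. By analyticity, it is complex and contained in $\ker s$ everywhere, and it equals $\ker s$ on a dense open set. It therefore descends to a $G$-stable local system $N\subseteq\Lambda$, and $s$ descends to the quotient variation $(\Lambda/N,V/N)$ of rank $r$.

On this quotient write locally $s^r=v\,dx$. Perturbing by $\varepsilon s_0$ once more shows that $v^{1/r}\geq0$ is a locally uniform limit of plurisuperharmonic functions. By the minimum principle, $v>0$ everywhere. Since $dx$ is unique up to a constant, $\del\log v$ is a global $G$-invariant form on $B$. By \eqref{eqn: H}, $\del\delbar\log v=\del\delbar f$ for a function $f$ on $B$, which we may take real. It is plurisuperharmonic by Lemma \ref{lem: volume}, hence constant. The formula of that lemma now gives $\nabla s=0$.
\end{proof}

By positivity, $T$ is annihilated by contraction with $N$. So it lies in the subcomplex belonging to the quotient extension $E/N$, which again satisfies (H). Replacing $E$ by $E/N$, we assume from now on that $s$ is flat and positive definite, allowing $V=0$. Then $(\Lambda,V,s)$ is a polarized real variation of Hodge structure, with Hermitian metric $h(u,w)=-i\,s(u,\bar w)$ on $V$. The connection $D$ preserves $h$.

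\subsection{The curvature}\label{sec: curvature}
By Lemma \ref{lem: smooth}, there is a smooth real $G$-invariant $T_0\equiv T$. Its vertical part is $s$. Completing the square, we write uniquely
\[
T_0=\tfrac12s(\vartheta,\vartheta)+t_0,\qquad t_0\in A_B^{1,1}.
\]
Here $\vartheta$ is a real $\Lambda$-valued invariant $1$-form which is the identity on vertical vectors and whose $V$-component has type $(1,0)$. On vector-valued forms, $s$ and $h$ are combined with the wedge product.

In a local trivialization, $\vartheta=dx+a+\bar a$, where $dx$ now denotes the tautological vertical form and $a\in A^{1,0}(V)$. So $c=\nabla\vartheta$ is a closed $\Lambda$-valued $2$-form on $B$. Changing the trivialization by $f$ changes $a+\bar a$ by $\nabla f$. Hence, up to sign, $[c]$ is the image of the class of $E$ under
\begin{equation}\label{eqn: connecting}
H^1(B,\Oh(V)/\Lambda)\longrightarrow H^2(B,\Lambda).
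\end{equation}
The $V$-component $Da+\theta\bar a$ of $c$ has the form $p+q$ with $p\in A^{2,0}(V)$ and $q\in A^{1,1}(V)$. Put $\kappa=p+\bar q$, so that $c=\kappa+\bar\kappa$.

\begin{lem}\label{lem: curvature}
\begin{enumerate}
\item $\nabla\kappa=0$.
\item The form $s(\kappa,\bar\kappa)=i\big(h(p,p)-h(q,q)\big)$ is exact on $B$.
\item If $b$ is a $G$-invariant section of $V\subseteq\Lambda_\C$ with $\nabla b=0$, then $h(q,b)$ is exact on $B$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $dT_0=s(c,\vartheta)+dt_0$, whose $(2,1)$-part is $\del T_0=s(\kappa,\vartheta)+\del t_0$. This form is $d$-closed, so
\[
s(\nabla\kappa,\vartheta)+s(\kappa,c)+\delbar\del t_0=0.
\]
The part of vertical degree one gives (1). Since $s$ is antisymmetric, $s(\kappa,\kappa)=0$, and (2) follows.

For (3), consider the $G$-invariant $(1,0)$-form $S=s(\vartheta,\bar b)$. We have $dS=s(p+q,\bar b)$, so $\delbar S=s(q,\bar b)=s(\bar\kappa,\bar b)$. This is closed by (1). By \eqref{eqn: H}, it is $\del\delbar$ of a function on $B$.
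\end{proof}

\subsection{The bottom of the tower}
\begin{lem}\label{lem: bottom}
Proposition \ref{prop: main} holds if $B$ is K\"ahler.
\end{lem}
\begin{proof}
Let $\omega$ be a $G$-invariant K\"ahler form and $l=\dim B$. The case $l=0$ is trivial. We use Deligne's Hodge theory for polarized variations \cite[\S2]{Zuc79}. The double complex $A(B;W)$ satisfies the K\"ahler identities. So the Laplacian preserves total types and commutes with $\tr_\omega$, and a closed form of pure type differs from its harmonic part by a $\del\delbar$-exact form. Identify $\Lambda_\C$ with $W$ by means of $s$. Then $\kappa$ is closed of total type $(2,1)$, and
\[
\kappa=\kappa_0+\del\delbar\xi,\qquad\kappa_0=p_0+\bar q_0,
\]
with $\kappa_0$ harmonic and $\xi$ a section of $V^*$, both $G$-invariant.

The section $b=\tr_\omega\bar\kappa_0=\tr_\omega q_0$ of $V$ is harmonic of degree zero, hence flat. By Lemma \ref{lem: curvature}(3),
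\[
0=\int_Bh(q,b)\wedge\omega^{l-1}=\int_Bh(q_0,b)\wedge\omega^{l-1}=\frac1l\int_B|b|^2\omega^l.
\]
So $\kappa_0$ is primitive. If $l=1$, this means $\kappa_0=0$. If $l\geq2$, the Hodge--Riemann relations show that $\int_B(h(p_0,p_0)-h(q_0,q_0))\wedge\omega^{l-2}$ is a positive multiple of $\|p_0\|^2+\|q_0\|^2$. It vanishes by Lemma \ref{lem: curvature}(2), so again $\kappa_0=0$.

Put $\alpha=\langle\xi,\vartheta\rangle\in A_E^{1,0}$ and replace $T_0$ by $T_0-\delbar\alpha-\del\bar\alpha$. Then $\del T_0$ has vertical degree zero, so the new form $\vartheta$ has $c=0$. Thus $\eta=\frac12s(\vartheta,\vartheta)$ is closed and semipositive, and $\vartheta$ splits the vertical filtration of $\cD_E$ into a direct sum of double complexes. Accordingly, $T=\eta+T_1+t$, where $T_1$ has vertical degree one and $t$ is a positive pluriharmonic current on $B$. Since $T\equiv T_0=\eta+t_0$, we get $T_1\equiv0$, so $T\equiv\eta+t$. By positivity, $\eta$ and $t$ are not both zero. We conclude by applying Lemma \ref{lem: Kahler} to $t$.
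\end{proof}

\subsection{Going down one floor}
Let $\pi:B\to B'$ be a $G$-equivariant holomorphic submersion with torus fibres, and $(\Lambda',V')$ its variation. On the universal cover of a fibre $F$, the period map of $(\Lambda,V,s)$ takes values in a Siegel space. It is constant by Liouville's theorem. So $\pi_1(F)$ acts on $V|_F$ by unitary transformations.

Let $\Lambda^0$ be the invariant part and $\Lambda^1$ the sum of the nontrivial isotypic components. The image of $\pi_1(F)$ is normal in $\pi_1(B)$, so $\Lambda=\Lambda^0\oplus\Lambda^1$ is a decomposition of variations on $B$. It is $G$-stable and $s$-orthogonal, and $(\Lambda^0,V^0)$ is pulled back from $B'$. Write $s=s^0+s^1$ and let $E^0$ be the quotient extension with variation $(\Lambda^0,V^0)$.

\begin{lem}\label{lem: characters}
We have $T\equiv T^0+\eta$, where $T^0\in\cD_{E^0}^{1,1}$ is $G$-invariant, positive and pluriharmonic with vertical part $s^0$, and $\eta$ is closed and semipositive. If $T\neq0$, they are not both zero.
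\end{lem}
\begin{proof}
A nontrivial unitary flat line bundle on a torus has neither de Rham nor Dolbeault cohomology. So all direct images of $\Lambda^1$ and $\Oh(V^1)$ vanish, and $\Oh(V^1)/\Lambda^1$ has no cohomology on $B$. The second component of the torsor $E$ therefore has a unique trivialization.

This makes the degree in $W^1$ a $G$-invariant grading of the double complex $\cD_E$. Write $T=T^0+T^1+\eta$ accordingly. Then $T^0$ is positive and pluriharmonic, and $\eta=s^1$ is closed. By orthogonality, $T^1$ lies in the subcomplex $\cD(B;W^1)$ of $W^1$-valued currents on $B$.

Filter this subcomplex as in Lemma \ref{lem: smooth}. On each fibre, the resulting bundles are successive extensions of nontrivial unitary flat line bundles. So $\cD(B;W^1)$ has no $\delbar$-cohomology and, by conjugation, no $\del$-cohomology. Hence $T^1\equiv0$. The last assertion follows from positivity.
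\end{proof}

Replacing $(E,T)$ by $(E^0,T^0)$, we now assume that $(\Lambda,V,s)$ is pulled back from $B'$. Define $c$ as in Section \ref{sec: curvature}.

\begin{prop}\label{prop: acute}
The restriction of $c$ to every fibre of $\pi$ is exact.
\end{prop}
\begin{proof}
Let $\kappa_F=p_F+\bar q_F$ be the constant form on a fibre $F$ cohomologous to $\kappa|_F$. It is obtained by averaging, so
\[
p_F\in\textstyle\bigwedge^2V'^*\otimes V,\qquad q_F\in V'^*\otimes\bar V'^*\otimes V.
\]
By Lemma \ref{lem: curvature}(1), the $\kappa_F$ form a flat section of $R^2\pi_*\C\otimes\Lambda$ over $B'$. Give $V$ and $V'$ Hodge type $(-1,0)$. Then this section has pure type $(1,0)$. Since $\theta$ and $\bar\theta$ change the type, it is $D$-parallel. Hence so is $q_F$.

By Lemma \ref{lem: curvature}(2), $h(p_F,p_F)=h(q_F,q_F)$ as constant $4$-forms on $F$. Put $L(u)=q_F(u,\bar u)\in V$ for $u\in V'$. Evaluating on $(u,w,\bar u,\bar w)$ gives
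\begin{equation}\label{eqn: acute}
2\re h(L(u),L(w))=|p_F(u,w)|^2+|q_F(u,\bar w)|^2+|q_F(w,\bar u)|^2.
\end{equation}
In particular, $q_F=0$ implies $p_F=0$. So suppose that $q_F\neq0$ for one fibre, and hence for all.

By polarization, $L\neq0$. Let $K$ be the closed convex hull of the unit vectors $L(u)/|L(u)|$, where $L(u)\neq0$. By \eqref{eqn: acute}, any two of these vectors have nonnegative real scalar product. By Carath\'eodory's theorem, every point of $K$ then has squared norm at least $1/(2k+1)$, where $k$ is the rank of $V$. Let $b\neq0$ be the point of $K$ closest to the origin. It satisfies
\begin{equation}\label{eqn: centre}
\re h(L(u),b)>0\quad\text{whenever }L(u)\neq0.
\end{equation}
The construction of $b$ uses only $q_F$ and $h$. These are preserved by $G$ and by $D$-parallel transport, so $b$ is a $G$-invariant section of $V$ with $Db=0$.

We claim that $b$ is flat. The form $\nabla b=\bar\theta b$ has type $(0,1)$ and values in $\bar V$. Since $\bar V$ is isotropic, $s(\nabla b,\bar b)=0$. Differentiating gives $s(\nabla b,\nabla\bar b)=0$. In a unitary frame this reads $\sum_j\beta_j\wedge\bar\beta_j=0$, where the $(0,1)$-forms $\beta_j$ are the components of $\nabla b$. Hence $\nabla b=0$.

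By Lemma \ref{lem: curvature}(3), $h(q,b)$ is exact on $B$. So the constant form $h(q_F,b)$ vanishes, contradicting \eqref{eqn: centre}.
\end{proof}

\begin{prop}\label{prop: merge}
There is a $G$-equivariant extension $E''$ of $B'$ such that $\cD_{E''}\subseteq\cD_E$, compatibly with positivity, and this inclusion is a bigraded quasi-isomorphism. There is a $G$-equivariant projection of double complexes $\Pi:\cD_E\to\cD_{E''}$ which maps $A_E$ onto $A_{E''}$ and nonzero positive currents to nonzero positive currents.
\end{prop}
\begin{proof}
Let $U\subseteq B'$ be a small ball, so that $B_U=\pi^{-1}(U)$ is $V'|_U/\Lambda'_\Z$. By Proposition \ref{prop: acute} and \eqref{eqn: connecting}, the restriction of $E$ to $B_U$ is induced by a torsor under $\Oh(V)$. Its class lies in
\[
H^1(B_U,\Oh(V))=H^0(U,R^1\pi_*\Oh\otimes V).
\]
The map $R^1\pi_*\C\otimes\Oh\to R^1\pi_*\Oh$ is onto and $U$ is Stein. So this class comes from a homomorphism $\rho:\Lambda'_\Z\to H^0(U,\Oh(V))$. The torsor is therefore the quotient of $V''=V'\oplus V$ by the translations $(\lambda,\rho(\lambda))$, $\lambda\in\Lambda'_\Z$.

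Let $\Gamma\cong\Lambda'_\Z\oplus\Lambda$ be the group generated by these translations and by $0\oplus\Lambda$, and let $\Lambda''$ be its real span. Then $(\Lambda'',V'')$ is a variation on $U$ and $\Lambda''/\Gamma$ is a compact real torus. The sections of $\cD_E$ over $B_U$ are the $\Gamma$-invariant currents on $V''$.

Compare two such presentations over a smaller ball. The total space of $V'$ over this ball is simply connected. So the identification of the two $\Oh(V)/\Lambda$-torsors lifts to a biholomorphism
\[
(z,w)\longmapsto(z+z_0,\,w+f(z)),
\]
where we suppress the dependence on the base point. It is unique up to $\Gamma$ and conjugates one group $\Gamma$ onto the other. Thus $f(z+\lambda)-f(z)$ is independent of $z$ for $\lambda\in\Lambda'_\Z$. The derivatives of $f$ in $z$ are periodic, so $f$ is affine in $z$. The linear part of the transition map is uniquely determined and carries one $\Lambda''$ onto the other. Hence the linear parts glue the $(\Lambda'',V'')$ to a variation on $B'$, and the translation parts define a torsor $E''$. The same argument shows that $G$ acts on $E''$.

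Locally, $\cD_{E''}$ consists of the $\Lambda''$-invariant currents. Let $\Pi$ be the average over $\Lambda''/\Gamma$. It commutes with the transition maps and with $G$, and it has the stated properties because $\Lambda''$ acts holomorphically.

By Lemma \ref{lem: smooth} and conjugation, it remains to show that $A_{E''}\subseteq A_E$ induces an isomorphism in $\delbar$-cohomology. Filter $A_E$ as in that lemma, and refine the filtration using
\[
0\longrightarrow\pi^*\Omega^1_{B'}\longrightarrow\Omega^1_B\longrightarrow\pi^*V'^*\longrightarrow0.
\]
The graded pieces are Dolbeault complexes $A^{0,\bullet}(B,\pi^*\mathcal F)$ for holomorphic bundles $\mathcal F$ on $B'$. The map $\Pi$ preserves the filtration and acts on these pieces by averaging along the fibres of $\pi$. The Dolbeault cohomology of a torus is represented by constant forms. So the inclusion of the averaged forms is an isomorphism on the first page of the Leray spectral sequence, and the claim follows.
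\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Proposition \ref{prop: main}]
We argue by induction on the height of the tower. By Proposition \ref{prop: flat}, we may assume that $s$ is flat and positive definite. Height zero is Lemma \ref{lem: bottom}. Otherwise, let $B\to B'$ be the top map of the tower. Lemma \ref{lem: characters} and Proposition \ref{prop: merge} give
\[
T\equiv T^0+\eta\equiv\Pi T^0+\eta,
\]
where $\eta$ is closed and semipositive and the two summands are not both zero. The complex $A_{E''}$ satisfies (H), being a direct summand of $A_{E^0}$. If $\Pi T^0\neq0$, we apply the induction hypothesis to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: currents}]
Only (2) remains. By the duality between Bott--Chern and Aeppli cohomology (see e.g.\ \cite{Pop15}), condition (H) says that $H_{BC}^{n-1,n-1}(Y)^G\to H_A^{n-1,n-1}(Y)^G$ is onto. Let $\Phi$ be a closed real $G$-invariant form in $[\gamma^{n-1}]_A$.

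Suppose that no form $\Phi+i\del\delbar\psi$ is strictly positive. By the Hahn--Banach theorem, there is a nonzero positive pluriharmonic $T$ with $\langle T,\Phi\rangle\leq0$. After averaging, it is $G$-invariant. Let $T'\equiv T$ be given by (1). Since $\Phi$ and $T'$ are closed,
\[
\langle T,\Phi\rangle=\langle T',\Phi\rangle=\langle T',\gamma^{n-1}\rangle>0,
\]
a contradiction.
\end{proof}

\section{Applications of Theorem \ref{thm: currents}}
\subsection{K\"ahler fibres}
\begin{prop}\label{prop: top}
Let $\pi:X\to Y$ and $G$ be as in Theorem \ref{thm: balanced}. If $(X,G)$ satisfies \textup{(H)}, then $X$ is balanced.
\end{prop}
\begin{proof}
If the pullback of a form on $Y$ equals $\del\delbar f$, then $f$ is constant on the fibres. So $(Y,G)$ satisfies (H).

Suppose that $T\equiv0$ is a nonzero positive current on $X$. We may assume it $G$-invariant. We claim that it is pulled back from $Y$. Let $k\geq1$ be the fibre dimension, the case $k=0$ being trivial. Over a small ball $U\subseteq Y$, the Kodaira--Spencer stability theorem gives a real $(1,1)$-form $\omega$ which is K\"ahler on each fibre. For every top-degree form $\nu$ with compact support in $U$, the form $\omega^{k-1}\wedge\pi^*\nu$ is closed, so $T$ vanishes on it. By positivity, $T=i\sum T_{ab}\,dy_a\wedge d\bar y_b$ in coordinates $y$ on $U$.

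Since $\del\delbar T=0$, the distributions $T_{ab}$ are killed by the fibrewise Laplacian. So they vanish on all test forms whose fibre integrals are zero, and are pulled back from $U$. Hence $T=\pi^*t$ for a nonzero positive pluriharmonic $t$.

By Theorem \ref{thm: currents}, $t\equiv t'$ with $t'$ closed, positive and nonzero. After averaging, $t'$ is $G$-invariant. Now $\pi^*t'\equiv0$, so (H) gives $\pi^*t'=i\del\delbar u$. Then $u$ is a nonconstant plurisubharmonic function on a compact manifold, which is impossible.
\end{proof}

\subsection{Finite quotients}
For resolutions obtained by successive blow-ups and smooth quotients, the second part of the following lemma is proved in \cite{CST}. Our argument adapts the pullback of pluriharmonic currents from \cite{AB95}.

\begin{lem}\label{lem: quotients}
Let a finite group $G$ act on a compact complex manifold $X$, and let $M$ be a compact complex manifold bimeromorphic to $X/G$.
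\begin{enumerate}
\item If $M$ satisfies \textup{(H)}, then so does $(X,G)$.
\item If $X$ is balanced, then so is $M$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $G$ acts effectively. A blow-up in a connected smooth centre adds the class of the exceptional divisor to both $H_{BC}^{1,1}$ and $H_A^{1,1}$ \cite{Ste21b}, so it preserves (H). After such blow-ups, we may assume that there is a modification $M\to X/G$. An equivariant resolution $Z$ of the graph of $X\dashrightarrow M$ gives a $G$-equivariant modification $\mu:Z\to X$ and a $G$-invariant map $f:Z\to M$ of degree $|G|$.

(1) Let $\beta\equiv0$ be a closed $G$-invariant $(1,1)$-form on $X$. By (H), $f_*\mu^*\beta=\del\delbar u$ for a distribution $u$ on $M$. Since $X/G$ is normal, there is an open set $X^\circ\subseteq X$, with analytic complement of codimension at least two, such that $X^\circ/G$ is an open subset of $M$.

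Locally over $X^\circ/G$, write $\beta=\del\delbar g$ with $g$ smooth and invariant. Then $g$ descends to a continuous function and $u-|G|g$ is pluriharmonic. So $u$ lifts to a smooth function on $X^\circ$ with $\del\delbar u=|G|\beta$. It extends smoothly to $X$, because pluriharmonic functions extend across codimension two.

(2) Suppose that $T=(d\alpha)^{1,1}$ is a nonzero positive current on $M$, where $\alpha$ is a real $1$-current. We will pull it back to $Z$. On a coordinate ball in $M$, regularize $\alpha$ by convolution, and write
\[
f^*d\alpha_\varepsilon=\sigma_\varepsilon+T_\varepsilon+\bar\sigma_\varepsilon,
\]
with $\sigma_\varepsilon$ of type $(2,0)$ and $T_\varepsilon\geq0$. These forms converge outside the ramification divisor $R$ of $f$.

Around a point of $Z$, for a generic direction $z_1$, there are a polydisc $\Delta\times\Delta'$ and a smaller disc $\Delta_0\Subset\Delta$ with $R\cap(\Delta\times\Delta')\subseteq\Delta_0\times\Delta'$. Take test functions $\chi(z_1)$ and $g(z')$, with $\chi=1$ near $\bar\Delta_0$, and put $\psi=\chi g\prod_{j\geq2}i\,dz_j\wedge d\bar z_j$. Then $d\psi$ is supported outside $R$. Hence
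\[
\int T_\varepsilon\wedge\psi=\int f^*\alpha_\varepsilon\wedge d\psi
\]
has a limit which does not depend on the regularization. Using a basis of such directions, we see that the $T_\varepsilon$ have locally bounded mass.

Two limit points, possibly for different coordinates on $M$, differ by a pluriharmonic current of order zero supported on $R$. By the support theorems of \cite{Bas94}, such a current has the form $\varphi[R]$ along the regular part of $R$, with $\varphi$ locally integrable, and it vanishes if $\varphi=0$. Testing against the forms $\psi$ gives $\varphi=0$. So $T_\varepsilon$ converges. Since $\delbar\sigma_\varepsilon=-\del T_\varepsilon$, the Cauchy formula in $z_1$, applied to $\chi\sigma_\varepsilon$, shows that $\sigma_\varepsilon$ converges too. Its limit is also independent of all choices.

The limits glue to a closed real $G$-invariant current $\Omega$ on $Z$ with $\Omega^{1,1}\geq0$ and $f_*\Omega=|G|\,d\alpha$. In particular, $\Omega^{1,1}\neq0$. Over every small ball $U\subseteq M$, the current $\Omega$ is a limit of exact forms, hence exact.

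The normal space $f^{-1}(U)/G$ contains $U$ minus an analytic set of codimension at least two as a dense Zariski open subset. So it is connected and simply connected. By the Leray spectral sequence of $Z/G\to M$, we get $[\Omega]=f^*x$ for some $x\in H^2(M;\R)$. Pushing forward gives $x=0$. Thus $\Omega^{1,1}\equiv0$, so $Z$ is not balanced, and neither is $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: balanced}]
By Lemma \ref{lem: quotients}(1), $(X,G)$ satisfies (H). So $X$ is balanced by Proposition \ref{prop: top}, and $M$ is balanced by Lemma \ref{lem: quotients}(2).
\end{proof}

\subsection{Pluriclosed metrics}
\begin{proof}[Proof of Theorem \ref{thm: SKT}]
The equality holds on K\"ahler manifolds. Conversely, assume it. The map $H_{BC}^{0,1}(M)\to H_A^{0,1}(M)$ is always injective, so it is an isomorphism. Thus every $\del\delbar$-closed $(0,1)$-form is the sum of a closed form and a $\delbar$-exact one, and the conjugate statement holds for $(1,0)$-forms.

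If a $(1,1)$-form $\del S'+\delbar S$ is closed, then $S$ and $S'$ are $\del\delbar$-closed, so the form is $\del\delbar$-exact. Hence $M$ satisfies (H), and it is balanced by Theorem \ref{thm: balanced}. A compact complex manifold with both a balanced and a pluriclosed metric is K\"ahler \cite{CZ}.
\end{proof}

\end{document}
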